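\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\opt}{\mathbf{o}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Integrability of generalised optical geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fino, Leistner and Taghavi-Chabert on torsion-free connections and integrability for generalised optical geometries. The Weyl curvature condition in that theorem is obtained from one identity of double forms, which follows from the Gauss equation of a null hypersurface. Neither the classification of the Weyl tensor under the stabiliser of a null line nor any of its components is needed.
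\end{abstract}

\subjclass[2020]{Primary 53C50, 53C10; Secondary 53B30, 53C18}
\keywords{Lorentzian manifolds, optical geometry, $G$-structure, congruences of null geodesics, Weyl tensor, double forms}

\maketitle
\tableofcontents

\section{Introduction}

A null line distribution $K$ on a Lorentzian manifold of dimension $n+2$ determines a flag $K\subset K^\perp$ and a conformal structure on the screen bundle $K^\perp/K$. These data form a \emph{generalised optical structure}. In dimension four, Robinson and Trautman \cite{RT} showed that such a structure is integrable exactly when the curves tangent to $K$ are geodesics without twist or shear. Fino, Leistner and Taghavi-Chabert extended this result to higher dimensions \cite[Theorem 7.6]{FLT}. There, the same conditions characterise the existence of a compatible torsion-free connection, and for $n>3$ a condition on the Weyl tensor decides whether the screen metrics are conformally flat. The purpose of this note is to give a simpler proof of their theorem, which is stated in full as Theorem \ref{thm:main}.

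The proof in \cite{FLT} takes the connection from an explicit family of modifications of the Levi-Civita connection. It treats the Weyl condition by splitting it into three sets of component equations, using the classification in \cite{TC}, and then quotes the value of each set. These values can be found in the work of Podolsk\'y and \v{S}varc \cite[(13), (15), (18)]{PS}, who derive them from the coordinate components of the full curvature tensor.

Here we do not split the condition. Let $\kappa$ be a $1$-form with kernel $K^\perp$. Multiplying a curvature tensor by $\kappa\otimes\kappa$, in the algebra of double forms, retains only its restriction to $K^\perp$. In a suitable scale, the Gauss equation identifies this restriction with the curvature of the screen metric. All the Ricci terms are then multiples of the metric, and they disappear from the tracefree part. This argument, given in Lemma \ref{lem:alg} and Proposition \ref{prop:weyl}, is the contribution of the note.

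The remaining ideas are known. The passage from a torsion-free connection to the optical conditions follows \cite{RT,FLT}, and the coordinates we use are standard, see e.g.\ \cite[Section 2]{PS}. Taking the Levi-Civita connection of a local model metric is a device used by Aadne \cite[Section 6]{Aadne} for Kundt structures; we only add a partition of unity. The Gauss equation is proved by the argument familiar from Riemannian submersions \cite{ONeill}; see \cite{MZ} for the related view of Kundt spacetimes as totally geodesic null foliations. Apart from basic differential geometry, we use two classical theorems, both also used in \cite{FLT}: Weyl's criterion for conformal flatness and, when $n=2$, the existence of isothermal coordinates depending on a parameter.

Section \ref{sec:alg} contains the linear algebra. In Section \ref{sec:geom} we introduce adapted charts and compute the tracefree tensor in question. The theorem is deduced in Section \ref{sec:int}, which closes with a remark on dimension five. Everything is smooth, and `conformally flat' has its usual local meaning.

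\section{Algebraic description}\label{sec:alg}

Let $(\V,g)$ be a Lorentzian vector space of dimension $n+2$. Let $k$ be a non-zero null vector spanning a line $K$, and set $\kappa=g(k,\cdot)$, so that $K^\perp=\ker\kappa$. For covariant tensors $A$ and $B$, we write
\[
A\doteq B \qquad\text{if $A$ and $B$ agree whenever all their arguments lie in $K^\perp$.}
\]

We use the double forms $\D^p=\bigwedge^p\V^*\otimes\bigwedge^p\V^*$ of Kulkarni \cite{Kulkarni}, with the associative and commutative product
\[
(\alpha\otimes\beta)\cdot(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').
\]
Both $g$ and $\kappa^2:=\kappa\otimes\kappa$ lie in $\D^1$. For $A\in\D^2$, the product $\kappa^2\cdot A$ is a fixed non-zero multiple of $\kappa_{[a}A_{bc][de}\kappa_{f]}$. Expanding $A$ in a basis of $\V^*$ that contains $\kappa$, we see that
\begin{equation}\label{eq:kill}
\kappa^2\cdot A=0 \quad\Longleftrightarrow\quad A\doteq0 .
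\end{equation}

Every $T\in\D^3$ is uniquely the sum of a tracefree tensor $T_\circ$ and an element of $g\cdot\D^2$. Indeed, in definite signature this is an orthogonal decomposition, since multiplication by $g$ is proportional to the adjoint of the trace, and the Lorentzian case has the same complexification. Likewise, in dimension at least three, an algebraic curvature tensor is $R=W+g\cdot P$, where $P\in\D^1$ and the \emph{Weyl part} $W$ is tracefree \cite[Chapter 1]{Besse}.

Now complete $\kappa$ to a basis $(\kappa,\theta^1,\dots,\theta^n)$ of the annihilator of $K$. Then $g\doteq\ul h$ for a unique $\ul h=\ul h_{ij}\theta^i\theta^j$, which is positive definite in the $\theta^i$. Underlined tensors will be those built from the $\theta^i$ alone.

\begin{lem}\label{lem:alg}
Let $n\geq3$. Let $R$ and $\ul R$ be algebraic curvature tensors, with Weyl parts $W$ and $\ul W$ taken with respect to $g$ and $\ul h$ respectively. If $R\doteq\ul R$, then
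\[
(\kappa^2\cdot W)_\circ=\kappa^2\cdot\ul W .
\]
This tensor vanishes if and only if $\ul W=0$.
\end{lem}

\begin{proof}
Write $R=W+g\cdot P$ and $\ul R=\ul W+\ul h\cdot\ul P$. Since $R\doteq\ul R$ and $g\doteq\ul h$, we have $W\doteq\ul W+g\cdot(\ul P-P)$. Hence, by \eqref{eq:kill},
\[
\kappa^2\cdot W=\kappa^2\cdot\ul W+g\cdot\kappa^2\cdot(\ul P-P).
\]
It remains to see that $\kappa^2\cdot\ul W$ is tracefree. The vector dual to $\kappa$ is $k$, and the vectors dual to the $\theta^i$ lie in $K^\perp$, where $g$ agrees with $\ul h$. Therefore
\[
g^{-1}(\kappa,\kappa)=g^{-1}(\kappa,\theta^i)=0,\qquad g^{-1}(\theta^i,\theta^j)=\ul h^{ij}.
\]
So in a trace of $\kappa^2\cdot\ul W$, every term either contracts a factor $\kappa$ or contains an $\ul h$-trace of $\ul W$, and is zero in both cases. The last claim follows from \eqref{eq:kill}, because the $\theta^i$ are linearly independent on $K^\perp$.
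\end{proof}

\section{Generalised optical geometries}\label{sec:geom}

\subsection{Generalised optical structures}
We recall the definitions of \cite{RT,FLT}. The notation $\doteq$ is applied pointwise, and $\kappa\,\alpha=\frac12(\kappa\otimes\alpha+\alpha\otimes\kappa)$.

\begin{defn}
A \emph{generalised optical geometry} $(\mc M,K,\opt)$ is a manifold $\mc M$ of dimension $n+2$ with a line distribution $K$ and an equivalence class $\opt$ of Lorentzian metrics for which $K$ is null. The equivalence relation is
\[
\widetilde g=\e^{2\varphi}(g+2\,\kappa\,\alpha),
\]
where $\varphi$ is a function, $\alpha$ is a $1$-form, and $\kappa=g(k,\cdot)$ for a local non-vanishing section $k$ of $K$. The integral curves of $K$ form the \emph{congruence} $\mc K$.
\end{defn}

The distribution $K^\perp=\ker\kappa$ is the same for all metrics in $\opt$. In local statements, $\opt$ denotes the induced equivalence class on the open set concerned. The symmetric tensors $2\,\kappa\,\alpha$ are precisely those that vanish on $K^\perp$. So, given $g\in\opt$, a Lorentzian metric $\widetilde g$ satisfies
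\begin{equation}\label{eq:class}
\widetilde g\in\opt\quad\Longleftrightarrow\quad\widetilde g\doteq\e^{2\varphi}g\ \text{ for some function $\varphi$.}
\end{equation}

A linear connection $D$ is \emph{compatible with $\opt$} if it preserves $K$, $K^\perp$ and the conformal structure on $K^\perp/K$. The last requirement means that, for some $1$-form $\beta$,
\begin{equation}\label{eq:comp}
D_Zg\doteq\beta(Z)\,g\qquad\text{for all vectors $Z$.}
\end{equation}
As $D$ preserves $K^\perp$, this does not depend on the choice of $g\in\opt$, by \eqref{eq:class}.

\subsection{Non-twisting non-shearing congruences}
Fix $g\in\opt$, with Levi-Civita connection $\nabla$. For $X\in K^\perp$, both $\d\kappa(k,X)$ and $(\Lie_kg)(k,X)$ equal $g(\nabla_kk,X)$. Thus the curves of $\mc K$ are geodesics exactly when $\d\kappa$ and $\Lie_kg$ induce forms on $K^\perp/K$. Up to constant factors, the \emph{twist} is then the first of these forms, and the \emph{shear} is the tracefree part of the second. Consequently, $\mc K$ is a non-twisting non-shearing congruence of null geodesics if and only if
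\begin{equation}\label{eq:optical}
\d\kappa\doteq0\qquad\text{and}\qquad\Lie_kg\doteq f\,g\ \text{ for some function $f$.}
\end{equation}
The first equation says that $K^\perp$ is involutive.

\begin{defn}
A chart $(u,v,x^1,\dots,x^n)$ is \emph{adapted} if $\partial_v$ spans $K$, $K^\perp=\ker\d u$, and $\opt$ contains a metric
\[
g_0=2\,\d u\,\d v+\ul h,\qquad \ul h=\ul h_{ij}(u,x)\,\d x^i\d x^j .
\]
We regard $\ul h$ as a family of Riemannian metrics parametrised by $u$. The geometry is \emph{integrable as a $G$-structure} if every point lies in an adapted chart with $\ul h_{ij}=\delta_{ij}$.
\end{defn}

\begin{prop}\label{prop:chart}
For a generalised optical geometry $(\mc M,K,\opt)$ and any $g\in\opt$, the following are equivalent:
\begin{enumerate}
\item\label{it:conn} $\mc M$ carries a torsion-free connection compatible with $\opt$;
\item\label{it:opt} the equations \eqref{eq:optical} hold;
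\item\label{it:chart} every point lies in an adapted chart.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:conn}$\Rightarrow$\eqref{it:opt}. Let $D$ be such a connection and let $X,Y$ be sections of $K^\perp$. Then $[X,Y]=D_XY-D_YX$ lies in $K^\perp$. Since $D_Xk$ and $D_Yk$ lie in $K$, we also have
\[
(\Lie_kg)(X,Y)=(D_kg)(X,Y)+g(D_Xk,Y)+g(X,D_Yk)=\beta(k)\,g(X,Y).
\]

\eqref{it:opt}$\Rightarrow$\eqref{it:chart}. By the Frobenius theorem, locally $K^\perp=\ker\d u$ for some function $u$. As $\d u(k)=0$, we can complete $u$ to a coordinate box $(u,v,x^i)$, centred at the given point, with $k=\partial_v$. The second equation in \eqref{eq:optical} gives $\partial_vg_{ij}=f g_{ij}$. Hence $g_{ij}=\e^{2\varphi}\ul h_{ij}$, where $\ul h_{ij}=g_{ij}|_{v=0}$ and $2\varphi=\int_0^vf\,\d v$. Thus $g\doteq\e^{2\varphi}g_0$, and $g_0\in\opt$ by \eqref{eq:class}.

\eqref{it:chart}$\Rightarrow$\eqref{it:conn}. In an adapted chart, $\partial_v$ is a Killing field of $g_0$ whose dual $1$-form $\d u$ is closed, so it is parallel. The Levi-Civita connection of $g_0$ therefore preserves $K$, $K^\perp$ and $g_0$, and is compatible with $\opt$. Glue these local connections with a partition of unity. Vanishing of the torsion, preservation of $K$ and $K^\perp$, and condition \eqref{eq:comp} for the fixed metric $g$ all survive convex combinations.
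\end{proof}

In particular, \eqref{eq:optical} holds for one metric in $\opt$ if and only if it holds for all of them.

\subsection{The Weyl tensor}
In an adapted chart, let $\ul\nabla$, $\ul R$ and $\ul W$ be the Levi-Civita connection, curvature tensor and Weyl tensor of $\ul h$ at fixed $u$. We view $\ul R$ and $\ul W$ as covariant tensors built from $\theta^i=\d x^i$.

\begin{prop}\label{prop:weyl}
Let $n\geq3$, and let $g$ be any metric in $\opt$, with Weyl tensor $W_{abcd}$. In an adapted chart, write $g\doteq\e^{2\varphi}\ul h$. Then
\begin{equation}\label{eq:identity}
\left(\kappa_{[a}W_{bc][de}\kappa_{f]}\right)_\circ=\e^{2\varphi}\,\kappa_{[a}\ul W_{bc][de}\kappa_{f]},
\end{equation}
and this tensor vanishes if and only if $\ul W=0$.
\end{prop}

\begin{proof}
Replacing $g$ by $\e^{-2\varphi}g$ multiplies $W_{abcd}$ by $\e^{-2\varphi}$ and does not change the operation $(\,\cdot\,)_\circ$. The identity is also insensitive to the scale of $\kappa$. We may therefore assume $\varphi=0$. By Lemma \ref{lem:alg}, it is then enough to prove the Gauss equation $R\doteq\ul R$ for the curvature tensor $R$ of $g$.

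Fix a level set $\mc N$ of $u$, so that $T\mc N=K^\perp|_{\mc N}$, and let $\varpi(v,x)=x$. The degenerate metric induced by $g$ on $\mc N$ is $\varpi^*\ul h$. Let $X,Y,Z$ be vector fields on $\mc N$ that project under $\varpi$ to vector fields $\ul X,\ul Y,\ul Z$. Their brackets and inner products project as well, so the Koszul formulae of $g$ and $\ul h$ give
\[
g(\nabla_XY,Z)=\ul h(\ul\nabla_{\ul X}\ul Y,\ul Z)\circ\varpi .
\]
Taking $Z=\partial_v$ shows that $\nabla_XY$ is tangent to $\mc N$. Taking $Z=\partial_{x^i}$ then shows that
\begin{equation}\label{eq:project}
\nabla_XY\ \text{ projects to }\ \ul\nabla_{\ul X}\ul Y .
\end{equation}
Applying \eqref{eq:project} twice, we find that $R(X,Y)Z$ is tangent to $\mc N$ and projects to $\ul R(\ul X,\ul Y)\ul Z$. Since projectable fields span $T\mc N$, this gives $R\doteq\ul R$.
\end{proof}

\section{Integrability}\label{sec:int}

We first state the two classical results that we need.

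\begin{itemize}
\item \emph{Weyl's theorem} \cite[Chapter 1]{Besse}. A Riemannian metric in dimension at least four is conformally flat if and only if its Weyl tensor vanishes.
\item \emph{Isothermal coordinates with a parameter}. Let $\ul h_{ij}(u,x)\,\d x^i\d x^j$ be a smooth family of Riemannian metrics in two variables. Near any point there are smooth coordinates $(u,y^1,y^2)$ and a smooth function $\psi$ such that $\ul h=\e^{2\psi}\big((\d y^1)^2+(\d y^2)^2\big)$ on $\ker\d u$.
\end{itemize}
The second is the simplest case of Nirenberg's complex Frobenius theorem \cite{Nirenberg}: if a complex distribution $S$ satisfies $S\cap\overline S=0$, and $S$ and $S\oplus\overline S$ are involutive, then $S$ is spanned by $\partial/\partial\bar z^1,\dots,\partial/\partial\bar z^m$ in suitable local coordinates $(z,t)\in\mathbf C^m\times\mathbf R^r$. One takes for $S$ one of the two $\ul h$-null lines in the complexification of $\ker\d u$, and sets $z^1=y^1+\mathrm{i}y^2$.

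\begin{thm}[{\cite[Theorem 7.6]{FLT}}]\label{thm:main}
Let $(\mc M,K,\opt)$ be a generalised optical geometry of dimension $n+2$, with congruence $\mc K$.
\begin{enumerate}
\item\label{th:1} A torsion-free connection compatible with $\opt$ exists if and only if $\mc K$ is a non-twisting non-shearing congruence of null geodesics.
\item\label{th:2} For $n=2$, the conditions in \eqref{th:1} hold if and only if $(\mc M,K,\opt)$ is integrable as a $G$-structure.
\item\label{th:3} For $n>3$, the following are equivalent:
\begin{enumerate}
\item[(a)] near every point there are coordinates $(u,v,x^i)$ such that $\partial_v$ spans $K$, $\d u$ annihilates $K^\perp$, and $\opt$ contains $2\,\d u\,\d v+\ul h$, where $\ul h$ is a smooth family of conformally flat metrics parametrised by $u$;
\item[(b)] the conditions in \eqref{th:1} hold, and the Weyl tensor of one, or equivalently of every, metric in $\opt$ satisfies
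\begin{equation}\label{eq:W}
\left(\kappa_{[a}W_{bc][de}\kappa_{f]}\right)_\circ=0
\end{equation}
for all $1$-forms $\kappa$ annihilating $K^\perp$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Part \eqref{th:1} is contained in Proposition \ref{prop:chart}, which also shows that its conditions are equivalent to the existence of adapted charts.

For \eqref{th:2}, an integrable geometry has adapted charts by definition. Conversely, in an adapted chart, replace the $x^i$ by isothermal coordinates $y^i(u,x)$. This changes neither $\partial_v$ nor $\d u$, and
\[
g_0\doteq\e^{2\psi}\big(2\,\d u\,\d v+(\d y^1)^2+(\d y^2)^2\big).
\]
By \eqref{eq:class}, the Minkowski metric in brackets belongs to $\opt$.

For \eqref{th:3}, each of (a) and (b) provides adapted charts, and hence the conditions in \eqref{th:1}. In any adapted chart, and for any metric in $\opt$, Proposition \ref{prop:weyl} shows that \eqref{eq:W} is equivalent to $\ul W=0$. By Weyl's theorem, this holds exactly when every metric of the family $\ul h$ is conformally flat.
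\end{proof}

\begin{rem}
For $n=3$, both sides of \eqref{eq:identity} vanish, and \cite[Remark 7.7]{FLT} asks for a curvature condition to replace \eqref{eq:W}. The argument above gives one for the \emph{non-expanding} metrics in $\opt$, that is, those with $\Lie_kg\doteq0$. Such metrics exist locally when \eqref{eq:optical} holds, $g_0$ being an example, and for each of them the proof of Proposition \ref{prop:chart} yields an adapted chart with $g\doteq\ul h$. Differentiating $R\doteq\ul R$ by means of \eqref{eq:project} gives $\nabla R\doteq\ul\nabla\,\ul R$, so $\nabla R$ induces a tensor on the screen bundle. By the contracted Bianchi identity for $\ul h$, the $\ul h$-tracefree part of
\[
\ul h^{pq}\,\nabla_pR_{qijk}
\]
is a non-zero constant multiple of the Cotton tensor of $\ul h$, where all indices are screen indices. It therefore vanishes exactly when the family $\ul h$ is conformally flat. Unlike \eqref{eq:W}, this condition is not claimed for arbitrary metrics in $\opt$.
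\end{rem}

\begin{exa}
Let $\ul h$ be a Riemannian metric in dimension $n>3$, let $F$ be any function, and consider $g=2\,\d u\,\d r-F\,\d u^2+r^2\ul h$ for $r>0$, with $K$ spanned by $\partial_r$. Since $g\doteq r^2\ul h$, identity \eqref{eq:identity} holds with $\e^{2\varphi}=r^2$, whatever $F$ is. Thus \eqref{eq:W} is satisfied by the Tangherlini--Schwarzschild metric, and fails if its round sphere is replaced by a product $S^2\times S^2$ of round spheres.
\end{exa}

\end{document}
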